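# Factor complexity of numbers with irrationality exponent two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(n)$ count the factors of length $n$ in the base-$b$ expansion of a real number with irrationality exponent $2$. We prove that $\liminf p(n)/n\ge 5/4$ and that equality is possible in every base. We also prove that $\limsup p(n)/n$ is at least $5/3$ unless it equals $(21+5\sqrt2)/17\approx1.6512$. The exceptional value does not occur for recurrent expansions, for which $5/3$ is optimal. The best previous bounds were $8/7$ for the limit inferior and $4/3$ for the limit superior. Finally, we show that the least irrationality exponent compatible with $\liminf p(n)/n=1$ is $5/3+4\sqrt{10}/15$. The lower bounds are obtained by following the initial vertex of a word through its Rauzy graphs.

*Keywords:* factor complexity, irrationality exponent, Diophantine exponent, initial nonrepetitive complexity, Rauzy graph

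## 1. Introduction

An infinite word with few factors must repeat long factors early. If the word is the expansion of a real number, such repetitions give good rational approximations. A number with the smallest possible irrationality exponent, such as $e$ or a badly approximable number, therefore cannot have a very simple expansion. In this paper, we ask exactly how simple the expansion can be.

### 1.1. Factor Complexity and Irrationality Exponents

Let $\mathbf u$ be an aperiodic (not ultimately periodic) infinite word, and let $p(\mathbf u,n)$ be the number of its factors of length $n$. Its *lower* and *upper slopes* are
$$\underline p(\mathbf u)=\liminf_{n\to\infty}\frac{p(\mathbf u,n)}n,\qquad \overline p(\mathbf u)=\limsup_{n\to\infty}\frac{p(\mathbf u,n)}n .$$
For a word over $\{0,\dots,b-1\}$, let $\xi_{\mathbf u,b}$ be the number with base-$b$ expansion $0.\mathbf u$. The *irrationality exponent* $\mu(\xi)$ of an irrational number $\xi$ is the supremum of the $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely many rational solutions.

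Suppose that $\mu(\xi_{\mathbf u,b})=2$. Adamczewski [2] showed that $p(\mathbf u,n)-n\to\infty$. Bugeaud and Kim proved $\underline p\ge9/8$ and $\overline p\ge8/7$ in [8], and $\underline p\ge8/7$ and $\overline p\ge(1+\sqrt2)/2$ in [10]. Bugeaud, Kaneko, and Kim [7] then obtained $\overline p\ge4/3$. As noted in [8, 10], the number $\sum_k2^{-2^k}$ shows that only the constants can be improved. The optimal constants were not known. For larger exponents, [10] gives $\underline p>1$ when $\mu<2.246\ldots$ and $\overline p>1$ when $\mu<2.324\ldots$.

### 1.2. Initial Nonrepetitive Complexity and Rauzy Graphs

Number the positions of $\mathbf u$ from $0$. The *initial nonrepetitive complexity* $\mathrm{inrc}(\mathbf u,n)$ is the first position at which a factor of length $n$ occurs for the second time. The *Diophantine exponent* is given by
$$\mathrm{dio}(\mathbf u)=1+\limsup_{n\to\infty}\frac n{\mathrm{inrc}(\mathbf u,n)}$$
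[9, Lemma 10.3], and it satisfies $\mu(\xi_{\mathbf u,b})\ge\mathrm{dio}(\mathbf u)$ [2].

Peltomäki [15], extending work on Sturmian words [4, 17], computed $\mathrm{inrc}$ for regular episturmian words. His method is to locate the initial vertex on a cycle of the Rauzy graph, track it under desubstitution, and read the first repetition from the cycles taken next. We use this idea in the opposite direction. No directive word is given in advance, and we ask which desubstitutions are compatible with $\mathrm{dio}(\mathbf u)\le2$.

The closest earlier work is [7]. Graphs with two cycles and a nonrecurrent tail appear there, as does the count of right special factors that forces equal run lengths when $\overline p<4/3$. Related structure theorems are due to Aberkane [1] and to Creutz and Pavlov [11, 12]. Our Lemmas 3.2 and 5.1 are versions of these arguments.

### 1.3. Main Results

**Theorem 1.1.** *Let $\mathbf u$ be aperiodic with $\mathrm{dio}(\mathbf u)\le\mu$, where $\mu\ge2$. Then*
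$$\underline p(\mathbf u)\ge\frac1{\mu-1}+\frac{\mu-1}{\mu^2}.$$
*In particular, $\mu(\xi_{\mathbf u,b})=2$ implies $\underline p(\mathbf u)\ge5/4$.*

**Theorem 1.2.** *For every $b\ge2$, there is a word $\mathbf u$ over $\{0,1\}$ with $\mu(\xi_{\mathbf u,b})=2$ and $\underline p(\mathbf u)=5/4$.*

**Theorem 1.3.** *Let $\mathbf u$ be aperiodic with $\mathrm{dio}(\mathbf u)\le2$, which holds if $\mu(\xi_{\mathbf u,b})=2$. Then either $\overline p(\mathbf u)\ge5/3$, or $\mathbf u$ is not recurrent and*
$$\overline p(\mathbf u)=\vartheta:=\frac{21+5\sqrt2}{17}\approx1.6512 .$$
*The value $5/3$ is attained by a recurrent word with $\mu(\xi_{\mathbf u,b})=2$ for all $b$. The value $\vartheta$ is attained by a word with $\mathrm{dio}(\mathbf u)\le2$.*

**Theorem 1.4.** *If $\underline p(\mathbf u)=1$, then $\mu(\xi_{\mathbf u,b})\ge\mathrm{dio}(\mathbf u)\ge\frac53+\frac{4\sqrt{10}}{15}\approx2.5099$. The constant is optimal.*

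Bugeaud and Kim [9] proved Theorem 1.4 for Sturmian words, and we reduce the general case to theirs.

One point remains undecided: we do not know whether an exceptional word of Theorem 1.3 can have irrationality exponent $2$. The least upper slope for irrationality exponent $2$ is thus $5/3$ among recurrent words, and either $\vartheta$ or $5/3$ among all words.

## 2. Preliminaries from Combinatorics on Words

We refer to [14] for standard notions. Throughout, $\mathbf u$ is an aperiodic word over a finite alphabet, $T$ is the shift, and $p(n)=p(\mathbf u,n)$. A factor is *recurrent* if it occurs infinitely often, and $\mathbf u$ is recurrent if all its factors are. A factor is *right special* if it has at least two right extensions, and *recurrently right special* if two of these are recurrent.

Put $s(m)=p(m+1)-p(m)$ and $E(m)=p(m+1)-m$. Then $s(m)\ge1$, and $s(m)$ is at least the number of right special factors of length $m$. Moreover $E(m)-E(m-1)=s(m)-1$, so $E$ is nondecreasing. We define $E^*$ like $E$, counting only recurrent factors. The same remarks apply to it, with recurrently right special factors.

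If $\mathrm{dio}(\mathbf u)\le\mu$ and $c=1/(\mu-1)$, then
$$cL\le j+o(j)\quad\text{whenever a word of length $L$ occurs at positions } i<j. \tag{2.1}$$

## 3. Rauzy Graphs with Two Cycles

The Rauzy graph $\Gamma(n)$ has the factors of length $n$ as vertices. Each factor of length $n+1$ is an edge from its prefix to its suffix. The next definition describes a walk that follows a tail of length $t$ and then two cycles through a common vertex $w$.

**Definition 3.1.** A *frame* of $\mathbf u$ consists of a word $w$, nonempty *blocks* $X,Y$, a *block word* $\mathbf z=Z_0Z_1\cdots$ over $\{X,Y\}$, and integers $t\ge0$ and $0\le e<|X|$ such that:

- (F1) $X$ and $Y$ end with different letters, and $w$ is the longest common prefix of $Xw$ and $Yw$;
- (F2) $Z_0=X$ and $T^t(\mathbf u)=T^e(Z_0Z_1\cdots)$;
- (F3) every occurrence of $w$ at a position $\ge t$ is one of the positions $P_i=t-e+|Z_0\cdots Z_{i-1}|$.

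The frame has *type* I, II, or III according as $\mathbf z$ begins with $XYX$, $XYY$, or $XX$.

We always write
$$n=|w|,\quad x=|X|,\quad y=|Y|,\quad \sigma=x+y,\quad f=x-e,\quad r=\sigma-n,\quad \delta=t+r .$$
By (F1), every infinite product of blocks begins with $w$. Hence $w$ occurs at $P_i$ for $i\ge1$. The letters before and after this occurrence determine $Z_{i-1}$ and $Z_i$.

A factor of length $n+1$ at a position $\ge t$ is determined by the block in which it starts and its offset there. The aperiodic word $T^t(\mathbf u)$ has at least $n+2$ such factors, so $r>0$. Also $E(n)\le\delta$, and we call the frame *exact* if $E(n)=\delta$. In an exact frame, the factors of length $n+1$ at positions $<t$ occur only once. The other $\sigma$ are distinct and recurrent, so $E^*(n)=r$.

**Lemma 3.2.** *If $s(m)=1$, then there is an exact frame with $n\ge m$ and $\delta=E(m)$.*

*Proof.* One vertex $v$ of $\Gamma(m)$ has two outgoing edges and all others have one. The recurrent edges form a strongly connected graph that is not a single cycle, so it contains both edges leaving $v$. The walk of $\mathbf u$ thus follows a simple path into this subgraph and never leaves it. The subgraph has exactly one vertex $v'$ with two incoming edges.

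Suppose that $v'\ne v$. Then only one edge into $v$ occurs more than once in $\mathbf u$. Hence $s(m+1)=1$ and $E(m+1)=E(m)$, and the path from $v'$ to $v$ loses one edge on passing to $\Gamma(m+1)$. We therefore reach an order $n$ at which $v'=v$. Call this vertex $w$, and let $t$ be the length of the initial path. Label each edge by its first letter, and let $X$ and $Y$ be the labels of the two cycles at $w$, with $X$ the one entered first. This is a frame, and the graph has $t+\sigma$ edges. ∎

**Lemma 3.3.** *Let $\mathrm{dio}(\mathbf u)\le\mu$ and $c=1/(\mu-1)$. Up to errors $o(t+\sigma)$, every frame satisfies:*

1. *$c((i-1)x+n-e)\le t+x$ if $\mathbf z$ begins with $X^i$, $i\ge1$;*
2. *$c((i-1)y+n)\le t+\sigma-e$ if $\mathbf z$ begins with $XY^i$, $i\ge0$;*
3. *$c(n-e-y)\le t+y$;*
4. *$c(x+n-e)\le t+\sigma$ if $\mathbf z$ begins with $XYX$;*
5. *$c(\sigma+n-e)\le t+\sigma$ if $\mathbf z$ begins with $XYXY$.*

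*Condition (F3) is not needed.*

*Proof.* A factor of length $L+q$ and period $q$ at position $j$ gives a word of length $L$ occurring at $j$ and $j+q$. For (2), apply (2.1) to $Y^iw$, which has period $y$ and occurs at $P_1$. For the other claims, use $X^iw$, $w$, $XYXw$, and $XYXYw$, with periods $x$, $y$, $\sigma$, and $\sigma$. Each occurs at position $t$ once its first $e$ letters are removed. ∎

## 4. The Lower Slope

**Lemma 4.1.** *If $\underline p(\mathbf u)<1+\alpha<2$, then there are frames with $n$ arbitrarily large and $\delta\le\alpha n$.*

*Proof.* Take a large $N$ with $E(N)\le\alpha N$, and the largest $m\le N$ with $s(m)=1$. Then $0\le E(m)\le\alpha N-(N-m)\le\alpha m$. In particular $m\ge(1-\alpha)N$. Apply Lemma 3.2. ∎

*Proof of Theorem 1.1.* With $c=1/(\mu-1)\le1$, the claimed bound is $c+c/(1+c)^2$. This is below $1$ when $c\le3/4$, so assume $c>3/4$. By Lemma 4.1, it suffices to prove the bound for $q/n$, where $q=n+\delta=t+\sigma$, in frames with $\delta\le n$. We use $t\le q-n$ and omit errors $o(n)$. The numbers (1)–(4) refer to Lemma 3.3.

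**Case A.** Suppose that the type is I. By (2), $n-e\ge(1+c)n-q$. By (1), $x\ge c(n-e)-(q-n)$. Substitution in (4) gives
$$q\ge c(1+c)\big((1+c)n-q\big)-c(q-n),$$
that is, $q/n\ge c+c/(1+c)^2$.

**Case B.** Suppose that the type is II. Then (2) gives $c(n+y)\le q-e$. Multiply this by $1+c$ and add $c$ times (3):
$$(c+2c^2)n+(1+c-c^2)e\le(1+c)q+c(q-n).$$
Hence $q/n\ge c+c/(1+2c)$, which is stronger than required.

**Case C.** Suppose that the type is III. Then (1) with $i=2$ gives $c(n+f)\le q-y$, and (2) with $i=0$ gives $c(n-y)\le t+f+y$. Multiply the first by $1+c$ and add the second:
$$(1+c)^2n+(c^2+c-1)f\le(2+c)q .$$
Hence $q/n\ge c+1/(2+c)$, which is again stronger. ∎

For Theorem 1.4, we use the following results of Bugeaud and Kim [9, Thms. 4.3, 4.5]. Every Sturmian word $\mathbf s$ satisfies $\mu(\xi_{\mathbf s,b})=\mathrm{dio}(\mathbf s)\ge\frac53+\frac{4\sqrt{10}}{15}$, and this bound is optimal.

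*Proof of Theorem 1.4.* Let $\mathrm{dio}(\mathbf u)\le\mu<\infty$ with $\mu\ge2$, and put $c=1/(\mu-1)$. It suffices to find a Sturmian word with Diophantine exponent at most $\mu$. In this proof we drop (F3).

Lemma 4.1 gives frames with $n\to\infty$ and $\delta=o(n)$. In any such sequence, $x,y\gg n$. For $x$, this follows from Lemma 3.3 (1) and $e<x$. For $y$, part (3) gives $n-e\le O(y)+o(n)$, while part (2) gives $c(n-y)\le n-e+o(n)$.

Thus $r<\min(x,y)$ eventually, so both blocks are prefixes of $w$. Write them as $A$ and $AB$, and write $w=Aw'$. Then $w'$ and the blocks $A,B$ form a frame with the same $t$ and $r$. Since $|w'|\ge n/2-r$, we again have $\delta=o(|w'|)$, and the construction can be repeated any fixed number of times.

The new block word is a suffix of the image of the old one under the morphism $A\mapsto A$, $B\mapsto AB$, up to renaming letters. A nonempty right special factor of this image consists of a suffix of the image of a shorter right special factor, followed by $A$. So after $h$ repetitions, the block word has at most one right special factor of each length $\le h$.

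Choose a diagonal sequence with $h\to\infty$, $n\to\infty$, and $\delta=o(n)$. We may assume that the block words converge to a binary word $\mathbf z$, and that $x/n$ and $y/n$ converge. Use these two positive limits as weights for the letters. If $V$ occurs in $\mathbf z$ at positions $1\le i<j$, then (2.1) yields
$$c\cdot\mathrm{weight}(V)\le\mathrm{weight}(Z_0\cdots Z_{j-1}).$$
In particular, $\mathbf z$ is aperiodic. It has at most one right special factor of each length, so it is Sturmian. Sturmian words are balanced, so $\mathrm{weight}(V)=\theta|V|+O(1)$ for a constant $\theta>0$. Hence $c|V|\le j+O(1)$, and $\mathrm{dio}(\mathbf z)\le\mu$. ∎

## 5. The Upper Slope

In this section we prove Theorem 1.3. We build a sequence of frames by desubstitution and show that, below slope $5/3$, only one periodic pattern of desubstitutions can continue forever.

### 5.1. Desubstitution

A block $Z$ is *rigid* if all maximal runs of $Z$ in $\mathbf z$ that start at an index $\ge2$ have the same length $j$. Let $K$ be the other block. We then form a new frame with the word $w'=Kw$ and the blocks $K$ and $KZ^j$, and call this a *move*. Primes refer to the new frame.

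If $X$ is rigid and $\mathbf z$ begins with $X^iY$, the move is denoted by $A(i,j)$. The last $\min(i,j)$ blocks of the initial run are regarded as a suffix of $YX^j$, and whatever precedes them joins the tail.

If $Y$ is rigid and $\mathbf z$ begins with $XY^iX$, $i\ge0$, the move is denoted by $B(i,j)$. For $i\in\{0,j\}$, the word $\mathbf z$ is already a product of the new blocks. Otherwise the last $\min(i,j)$ blocks of the run $Y^i$ are regarded as a suffix of $XY^j$, and whatever precedes them joins the tail.

Conditions (F1) and (F2) are clear for the new frame. Condition (F3) holds because an occurrence of $Kw$ at a position $\ge t'$ starts a block $K$. We have $n'=n+|K|$ and $r'=r+(j-1)|Z|$. The other parameters are as follows, where $\Delta=\delta'-\delta$.

| move | $x'$ | $y'$ | $f'$ | $\Delta$ |
|---|---|---|---|---|
| $A(i,j)$, $i\le j$ | $jx+y$ | $y$ | $f+(i-1)x$ | $(j-1)x$ |
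| $B(0,j)$ | $x$ | $x+jy$ | $f$ | $(j-1)y$ |
| $B(j,j)$ | $x+jy$ | $x$ | $f+jy$ | $(j-1)y$ |
| $A(i,j)$, $i>j$ | $jx+y$ | $y$ | $jx$ | $f+(i-2)x$ |
| $B(i,j)$, $1\le i\ne j$ | $x+jy$ | $x$ | $\min(i,j)y$ | $f+(\max(i,j)-1)y$ |

The moves in the last two rows are called *cutting*. The others have $t'=t$ and $r'=r+\Delta$. We abbreviate $L=B(1,1)$ and $M=B(1,2)$.

**Lemma 5.1.** *A move supplies $\Delta$ right special factors of $\mathbf u$ with lengths in $(n,n+\Delta]$ that end with $aw$, where $a$ is the last letter of $Z$. At least $r'-r$ of them are recurrently right special.*

*Proof.* We take the suffixes longer than $w$ of the following right special words. The word $Z^{j-1}w$ is recurrently right special and gives $r'-r$ suffixes, which settles the noncutting moves. For a cutting move $A(i,j)$, use $X^{i-1}w$ without its first $e$ letters. For a cutting move $B(i,j)$, use $Y^{\max(i,j)-1}w$, together with $XY^{\min(i,j)}w$ without its first $e$ letters. The latter gives $f$ further suffixes. ∎

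Consider a frame reached by moves from an exact frame with $|w|=n_0$. Since each move replaces $w$ by $Kw$, the factors supplied by different moves are distinct. None of them is a suffix of the current $w$ or ends with it. As $\mathbf z$ is aperiodic, there is for every length a recurrently right special factor that is a suffix of $w$ or ends with $w$. Therefore
$$E(m)\ge\delta\quad\text{and}\quad E^*(m)\ge r \tag{5.1}$$
whenever $m\ge n_0$ and all the factors supplied so far have length at most $m$.

Until the end of Section 5.3, assume that $\mathrm{dio}(\mathbf u)\le2$ and $\overline p(\mathbf u)<5/3$. Fix $\rho\in[1/2,2/3)$ and $m_0$ such that $E(m)\le\rho m$ for $m\ge m_0$, and put $\kappa=\rho/(1-\rho)<2$. Note that $s(m)=1$ infinitely often.

We define an infinite sequence of frames, beginning with an exact frame with $n\ge m_0$. Each *step* is a move if some block is rigid, and a *restart* otherwise. Put $\Phi=n-\delta$. Let $\Psi$ be the largest value of $\Phi$ since the beginning or the latest restart, including the current frame. A restart takes the least $m^+>\Psi+\delta+\sigma$ with $s(m^+)=1$ and passes to the exact frame that Lemma 3.2 gives for $m^+$.

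**Lemma 5.2.** *Every step satisfies $\delta\le\delta'\le\kappa\Psi$ and $\min(x',y')\ge\min(x,y)$. A restart satisfies $\delta'\ge\delta+\sigma$, and also*
$$t'\le t+f\quad\text{or}\quad\delta'\ge\delta+f+|Z_1|+\min(x,y). \tag{5.2}$$

*Proof.* A move supplies factors of length at most $n+\Delta=\Phi+\delta'$. So (5.1), applied to the new frame, gives $\delta'\le E(\Psi+\delta')\le\rho(\Psi+\delta')$. Hence $\delta'\le\kappa\Psi$. The other claims on moves follow from the table.

Suppose that neither block is rigid. Then $YX^iw$ and $XY^jw$ are right special for some $i,j\ge1$. For each length in $(n,n+\sigma]$, two right special factors thus end with $w$. The count behind (5.1) gives $E(\Psi+\delta+\sigma)\ge\delta+\sigma$. By the minimality of $m^+$,
$$\delta'=E(m^+-1)\ge m^+-1-\Psi\ge\delta+\sigma .$$
Hence $\delta'\le\rho(m^+-1)\le\rho(\delta'+\Psi)$, as before. Since $n'>n+\sigma$, the recurrent word $w'$ contains $w$. By (F3), its late occurrences are at least $\min(x,y)$ apart, so $\min(x',y')\ge\min(x,y)$.

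It remains to prove (5.2). Suppose that $P_1<t'<P_2$. The recurrent factor of length $n'+1$ at $t'$ contains the occurrence of $w$ at $P_2$ and the letter before it. By (F3), its late occurrences all start in a block $Z_1$ at the same offset. Then the factor at $t'-1$ is recurrent too, contrary to exactness. So $t'\le P_1=t+f$ or $t'\ge P_2$.

Let $t'\ge P_2$. By (5.1), $r'=E^*(n')\ge r$. If $XX$ and $YY$ are both recurrent in $\mathbf z$, then $Xw$ and $Yw$ are recurrently right special, and the count improves to $r'\ge r+\min(x,y)$. Otherwise one of these squares is not recurrent. As its block is not rigid, it occurs as $Z_{i-1}Z_i$ for some $i\ge3$. By (F3), the factor of length $n+2$ at $P_i-1$ is then not recurrent, so $t'\ge P_3$. In both cases $\delta'\ge P_2+r+\min(x,y)$. ∎

### 5.2. Limits of Frames

Put $g=\delta-e$ and $\chi=f+y-\delta$, so that
$$\sigma=2\delta+\chi-g,\qquad 2\Phi=\sigma+\chi-g-2r .$$
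Up to errors $o(\delta+\sigma)$, Lemma 3.3 with $c=1$ reads as follows.

- **(a)** $(i-1)x+y-e\le\delta$ if $\mathbf z$ begins with $X^i$. In particular, $\chi\le x$ always, and $\chi\le0$ in type III.
- **(b)** $g\ge(i-1)y$ if $\mathbf z$ begins with $XY^i$, $i\ge0$.
- **(c)** $f\le\delta+y$ always, and $f\le\delta$ in type I.
- **(d)** $\chi\le0$ if $\mathbf z$ begins with $XYXY$.

Checking the three types with $x=e+f$, we obtain:

- **(e)** $x,y\le2\delta$ always, and $y\le\delta$ in types II and III.

Hence the errors are $o(\delta)$, and $\delta\to\infty$ along our sequence. By (e), a move satisfies $2\Phi\le n+\min(x,y)\le n'$. Since $n$ increases, we get, with the same errors:

- **(f)** $2\Psi\le n'$ for a move, and $2\Psi\le\max(n,2\Phi)$ always.
- **(g)** $\delta'\le\frac\kappa2\max(n,2\Phi)\le6\delta$, and $\delta\le\frac\kappa2n$.

The last inequality follows from (f) and Lemma 5.2 after a move, and from $\delta=E(n)\le\rho n$ after a restart.

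**Lemma 5.3.** *Along the sequence of frames, $\limsup\min(x,y)/\delta>0$.*

*Proof.* Suppose not. By (a), $\sigma-\delta\le2x+o(\delta)$, so (g) gives $x\gg\delta$. Thus $y=o(\delta)$. By (e) and (g), $\delta'\le\kappa x/2+o(\delta)$, which excludes late restarts. A late $B$-move is impossible because it gives $\min(x',y')\ge x\gg\delta'$. So is a late $A$-move with $\Delta>0$, because it gives $\delta'\ge\delta+f=x+g\ge x-o(\delta)$. Hence $\delta$ is eventually constant, a contradiction. ∎

We now remove the errors. Take indices $k\to\infty$ with $\min(x_k,y_k)\gg\delta_k$, and divide the parameters of the frames $k,k+1,\dots$ by $\delta_k$. For fixed $h$, the parameters of frame $k+h$ are bounded, and its block lengths are bounded away from $0$. The integers $i,j$ of its move are then bounded by (a), (b), and the table. A diagonal argument gives a subsequence along which, for every $h$, the parameters and block words converge and the kind of step is eventually constant.

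We call such a limit a *chain*, and still speak of its frames and steps. A chain has $x,y,\delta>0$ and $e,f,r,t\ge0$. It satisfies the table, Lemma 5.2, and (a)–(g) exactly. We have $\Psi'=\max(\Psi,\Phi')$ after a move and $\Psi'=\Phi'$ after a restart. Since $\kappa<2$, we have $\delta<n\le\sigma$ and $\delta'<2\Psi$. Consequently
$$\delta'\ge\sigma\ \Longrightarrow\ \delta'<2\Phi. \tag{5.3}$$
By (a), the prefix $XXX$ would force $\sigma\le\delta$. So in a chain, type III means the prefix $XXY$.

Two observations will be used repeatedly.

- A move $A(1,j)$ takes type I to type III, with $g'=g-y$ and $\chi'=\chi-(j-1)x$.
- A move $B(0,j)$ takes type III to type I or II, with $g'=g+\Delta$ and $\chi'=\chi+x$. By (b), the move $B(0,1)$ is therefore impossible when $g<0$.

### 5.3. The Structure of Chains

**Proposition 5.4.** *Every chain contains a move $M$ from a frame with $r>t$. If a chain begins with a move $M$ from a frame with $r\ge t$, then its next two steps are $L$ and $M$, the latter from a frame with $r>t$.*

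The proof needs three lemmas, all of which concern chains.

**Lemma 5.5.**

1. *A restart requires type I and $r<t$, and it gives $r'\ge t'$.*
2. *The only cutting $B$-move is $M$. It requires $2g+2r<\chi\le\min(x,y)$. The new frame has type I, with $g'=g$, $\chi'=-g$, and $t'-r'<2(t-r)$.*

*Proof.* For a restart, (5.3) gives $\delta+\sigma<2\Phi$, that is, $\sigma>3\delta+2r$. By (e), the type is I and $2r<\delta$, so $r<t$. The second alternative of (5.2) would give $\delta'\ge\sigma+\min(x,y)\ge2\Phi$. Hence $t'\le t+f\le2\delta<\delta'/2$.

A cutting move $B(i,j)$ has $g\ge0$ and $\delta'=\sigma+g+(\max(i,j)-2)y$. By (5.3),
$$(\max(i,j)-2)y+2g+2r<\chi .$$
This is impossible in type II, where $\chi\le2y\le2g$. In type I we have $\chi\le\min(x,y)$, so $j=2$. The table gives $g'=g$ and $\chi'=-g$. The new type is not II, since $g<x=y'$. It is not III, since $\mathbf z$ would then begin with $XYXY$, contrary to (d). Finally, $t'-r'=t+f-r-y<t+\delta-3r=2(t-r)$. ∎

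**Lemma 5.6.** *The only cutting $A$-move is $A(2,1)$. It requires $g\ge0$. Unless it is the first step, it also requires $2g+2r<y$, and hence $r<t$.*

*Proof.* The first claim holds because $XXX$ is not a prefix. The move gives $x'=x+y$, $e'=y$, $f'=x$, and $\delta'=x+g$.

**Case A.** Suppose that $g<0$. Then $f'>\delta'$, which forces type II by (a) and (c). Moves $A(1,1)$ preserve $f'$ and $\delta'$, and by (e) only finitely many can follow in a row. We thus reach a type II frame whose step is not $A(1,1)$. For some $m\ge1$, it has block lengths $x+my$ and $y$ and offset $my$, and its value of $\Phi$ is $(m+1)y-g-r$. Let $\delta''$ be the value of $\delta$ after its step. Since $A(1,1)$ increases $\Phi$, Lemma 5.2 and (f) give
$$\delta''<\max\big(x+2y,\ 2(m+1)y-2g\big). \tag{5.4}$$
By Lemma 5.5, the step is $A(1,j)$ or $B(j,j)$ with $j\ge2$.

Suppose that it is $A(1,j)$. By (b), $\delta'\ge(m+1)y$ and $g\ge-y$, so $x=\delta'-g\ge y-2g$. Then $\delta''\ge\delta'+x+my\ge x+(2m+1)y$ contradicts (5.4).

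Suppose that it is $B(j,j)$. In the next frame, $f-\delta$ equals $y-g>0$, so that frame has type II. There (b) gives $\delta''\ge x+2my$. Before the step, (b) gives $\delta'\ge my+(\delta''-\delta')\ge3y-g$. Hence $x\ge3y-2g$, and (5.4) fails again. So Case A does not occur.

**Case B.** Suppose that $g\ge0$ and that the step is not the first. As $\chi\le0$, we have $\sigma\le2\delta$ and $2\Phi\le\sigma-g-2r$. If $\Psi=\Phi$, then $x+g<2\Phi$ gives $2g+2r<y\le\delta$, as required.

Otherwise the previous step is a move. Mark the previous frame by bars. By (f),
$$x\le\delta'<2\bar\Psi\le\max(\bar\sigma,2\bar\Phi).$$
The previous move leads to type III, so it is neither $B(0,j)$ nor $M$. If it is noncutting, then $x=\bar\sigma+\bar\Delta$, and $x\le2\delta=2\bar\delta+2\bar\Delta$ gives $\bar\sigma-2\bar\delta\le\bar\Delta$. If it is $A(2,1)$, then $x=\bar\sigma$, and $\bar\sigma\le2\bar\delta$ because $\bar g\ge0$. In both cases $x\ge\bar\sigma$ and $x\ge2\bar\sigma-2\bar\delta\ge2\bar\Phi$, a contradiction. ∎

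**Lemma 5.7.** *Infinitely many steps of a chain are cutting moves or restarts.*

*Proof.* Otherwise we may assume that all steps are noncutting moves, so $t$ is constant. Since $n\to\infty$, also $\delta\to\infty$, and infinitely many moves have $j\ge2$. If such a move starts from $y>\delta$, it is $A(1,j)$ from type I. It leads to type III with $g'<0$, where the next move again has $j\ge2$. So infinitely many moves with $j\ge2$ start from $y\le\delta$.

For these, (e) gives $n\le\delta+y+t\le2\delta+t$, whence $2\Phi\le n+t$. Moreover $\delta'\ge\delta+x\ge n$ or $\delta'\ge\delta+y\ge n-t$. By (g), $n-t\le\frac\kappa2(n+t)$, which is false for large $n$. ∎

*Proof of Proposition 5.4.* Call a noncutting move *large* if it starts from type III with $g<0$ and has $\Delta\ge x$. Then $\Delta\ge e>\delta$, so $r'\ge t'$. Also $\delta'\ge\sigma$, so (5.3) and (e) give $2\delta+2r<\sigma\le3\delta$, that is, $r<t$. Thus large moves, like restarts, lead from $r<t$ to $r\ge t$.

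By Lemmas 5.5 and 5.6, the property $r\ge t$ is preserved by every step, except possibly an initial $A(2,1)$. After deleting finitely many steps, we may therefore assume that there are no restarts and no large moves. Under the hypothesis of the second claim, no deletion is needed.

*A move $M$ occurs.* Otherwise $A(2,1)$ occurs infinitely often by Lemma 5.7, so $r<t$ in all late frames. After a late $A(2,1)$, Lemma 5.6 gives $\chi'=y-g>0$ and $x'>\delta'$. A frame with $\chi>0$ and $x>\delta$ is not of type III, so its move is $A(1,j)$ or $B(j,j)$. A move $A(1,j)$ with $j\ge2$ would give $r'>t'$. The others preserve both inequalities. So $A(2,1)$ never occurs again, a contradiction.

*Plain frames.* Call a frame *plain* if it has type I and $g<\min(x,y)$. By Lemma 5.5, the frames before and after a move $M$ are plain. Besides $M$, a plain frame has two possible continuations.

- The move $L$ gives $g'=g$ and $\chi'=\chi+x=\sigma-\delta+f>0$. The new frame is plain by (a) and (b). Then (c) requires $\chi=f'-\delta'\le0$.
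- A move $A(1,j)$ gives type III with $g'<0$. For $j=1$ this requires $\chi\le0$. The next move is not $A(2,1)$ or $B(0,1)$, and it is not large. So it is $B(0,j')$ with $j'\ge2$ and $(j'-1)y<x'$. Denote the pair of moves by $N_j$. Its result has $g''<x''<y''$ and is therefore plain, with
$$\chi''=\chi+\sigma>0,\qquad r''\ge r+(j-1)x+y .$$

A plain frame with $0<\chi\le2r$ thus admits only $N_j$ with $j\ge2$. Since $\chi\le\sigma$, such an $N_j$ takes every plain frame to one with $0<\chi\le2r$. By Lemma 5.7, such frames do not occur, and neither does $N_j$ with $j\ge2$. Hence a plain frame with $\chi>0$ is followed by $M$.

The frame after a move $M$ has $\chi\le0$, so it does not admit $M$. By the table, it also has $x-y\le2r$. Then $N_1$ would give $0<\chi''\le\sigma\le2r+2y\le2r''$, which is excluded. So $M$ is followed by $L$, and this by $M$. Together with the last inequality of Lemma 5.5, this proves the second claim.

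From one move $M$ to the next, $g$ is constant and
$$x''=2x+2y,\quad y''=x+2y,\quad\delta''=\sigma+g,\quad r''=r+y,\quad n''=n+2\sigma. \tag{5.5}$$
The linear map on $(x,y)$ has dominant eigenvalue $2+\sqrt2$, with eigenvector $(2,\sqrt2)$. Therefore
$$x/\delta\to2,\qquad y/\delta\to\sqrt2,\qquad r/\delta\to2-\sqrt2. \tag{5.6}$$
As $2-\sqrt2>1/2$, the first claim follows. ∎

### 5.4. The Exceptional Words

**Lemma 5.8.** *Suppose that an infinite sequence of moves starts from an exact frame of $\mathbf u$ and eventually alternates between $M$ and $L$. Then $\overline p(\mathbf u)=\vartheta$.*

*Proof.* A move $M$ supplies one right special factor of each length in $(n,n+\Delta]$, where $\Delta=f+y\le n''-n$. By (5.1), the frames at which $M$ is applied are thus exact from some point on. So $E(n)=\delta$ and $E(n'')=\delta+\Delta$. It follows that $E$ has slope $1$ on $[n,n+\Delta]$ and is constant on $[n+\Delta,n'']$. By (5.5) and (5.6),
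$$\overline p(\mathbf u)-1=\lim\frac{\delta'}{\Phi+\delta'}=\frac{2+\sqrt2}{(2\sqrt2-1)+(2+\sqrt2)}=\frac{4+5\sqrt2}{17}.\qquad∎$$

**Proposition 5.9.** *Let $\varphi(0)=0110$ and $\varphi(1)=011$, and let*
$$\mathbf v=0100110110011001101\cdots$$
*be the word satisfying $\mathbf v=010\,\varphi(T(\mathbf v))$. Then $\overline p(\mathbf v)=\vartheta$, and $\mathrm{inrc}(\mathbf v,m)\ge m$ for all $m\ge1$. In particular, $\mathrm{dio}(\mathbf v)\le2$.*

*Proof.* Start from the exact frame with $w$ empty, $X=0$, $Y=1$, and $t=e=0$. We have $T(\mathbf v)=T^2(\varphi(\mathbf v))$. Hence a frame with block word $\mathbf v$ admits $M$ and then $L$, and the resulting block word is again $\mathbf v$. Lemma 5.8 gives the upper slope, and its proof shows that all these frames with block word $\mathbf v$ are exact. By (5.5), they satisfy $g=2$ and $y\le x\le2\delta-g=g+2e$.

Choose such a frame with $n<m\le n+2\sigma$. Suppose that a word of length $m$ occurs at positions $i<j<m$. By exactness, $i=P_a+h$ and $j=P_b+h$, where $a<b$, $Z_a=Z_b$, $0\le h<|Z_a|$, and $h\ge e$ if $a=0$. Now
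$$P_b=n+g-\sigma+|Z_0\cdots Z_{b-1}|,$$
so $P_6>n+2\sigma$ and $b\le5$. Let $V$ be the longest common prefix of the block words $T^a(\mathbf z)$ and $T^b(\mathbf z)$. Then $m\le|Vw|-h$, so $j<m$ implies
$$g+2h+|Z_0\cdots Z_{b-1}|<|V|+\sigma .$$
The possible triples $(a,b,V)$ are
$$(0,2,X),\ (0,3,XY),\ (2,3,X),\ (1,4,Y),\ (4,5,Y),\ (1,5,YX).$$
Each contradicts the last inequality, because $y\le x\le g+2e$. ∎

*Proof of Theorem 1.3.* Suppose that $\overline p(\mathbf u)<5/3$, and consider the sequence of frames of Section 5.1. Call an index *good* if its step is $M$ and $r\ge t$. A chain exists by Lemma 5.3, so Proposition 5.4 gives infinitely many good indices.

At a good index, $\delta'\ge\sigma-o(\delta)$ and $\max(n,2\Phi)\le\sigma+\min(x,y)+o(\delta)$. By (g), $\min(x,y)\gg\delta$. Thus a chain can be extracted from any infinite set of good indices. By the second claim of Proposition 5.4, for every large good $k$, step $k+1$ is $L$ and $k+2$ is good. Lemma 5.8 now gives $\overline p(\mathbf u)=\vartheta$.

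When $M$ applies, $XYX$ occurs in $\mathbf z$ only as a prefix. By (F3), the factor of length $y+n+2$ at $P_1-1$ is then not recurrent. So $\mathbf u$ is not recurrent.

Proposition 5.9 realizes $\vartheta$. For $5/3$, take the period-doubling word, the fixed point of $1\mapsto10$, $0\mapsto11$. It is recurrent and has upper slope $5/3$ [13]. Its generating series satisfies $F(z)=1/(1-z)-zF(z^2)$, and all Hankel determinants of $F$ are odd [3]. By [6, Thm. 2.1], this functional equation and the nonvanishing of the determinants imply $\mu(F(1/b))=2$ for every $b\ge2$. ∎

## 6. Numbers with Lower Slope 5/4

For Theorem 1.2 we must control all rational approximations, not only those coming from repetitions. Equality in Case A of Section 4 suggests using a random word of length $t$ followed by isolated letters $1$ near the positions $2t,4t,6t,\dots$. We treat the sparse part with Padé approximants and Hankel determinants, an idea taken from [5, 6]. For the random part we use a covering argument like that of Weiss [16].

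The frame notation is not used in this section. We write $\|\cdot\|$ for the distance to the nearest integer.

Fix an integer $\beta\ge2$ and $0<\eta<1/4$. For a binary word $z_1\cdots z_t$, put $R=\beta^t$ and $u=\sum_iz_i\beta^{t-i}$. The word is *$\eta$-generic* if all integer pairs $(a,c)\ne(0,0)$ with $au\equiv c\pmod R$ satisfy
$$\max(1,|a|)\max(1,|c|)>R^{1-\eta}.$$

**Lemma 6.1.** *The proportion of binary words of length $t$ that are $\eta$-generic tends to $1$.*

*Proof.* Let $(a,c)$ violate the condition, so that $a\ne0$. While $\beta\mid a$, divide $a$, $c$, and the modulus by $\beta$. We arrive at
$$au\equiv c\pmod{\beta^h},\qquad|a|\max(1,|c|)\le\beta^{h-\eta t},\qquad\eta t\le h\le t,$$
with $v_\pi(a)<v_\pi(\beta)$ for some prime $\pi\mid\beta$. Let $2^s\le|a|<2^{s+1}$. There are $O(t^2)$ triples $(h,\pi,s)$. Fix one and put $h_0=\lceil h-\eta t\rceil+2$, which is below $h$ for large $t$.

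Suppose that $u,u'$ have such solutions $(a,c),(a',c')$ and that $u\equiv u'\pmod{\beta^{h_0}}$. Then
$$ca'-c'a\equiv aa'(u-u')\pmod{\beta^h},\qquad|ca'-c'a|<4\beta^{h-\eta t}\le\beta^{h_0}.$$
Hence $ca'=c'a$ and $v_\pi(u-u')>(h-2)v_\pi(\beta)$. The digits are $0$ and $1$, so a nonzero difference $u-u'$ has the form $\beta^i(\pm1+\beta k)$. Thus $u\equiv u'\pmod{\beta^{h-1}}$. Each triple therefore accounts for a proportion at most $2^{h_0-h+1}\le2^{4-\eta t}$. ∎

Put $C_0=0^{2t-1}1$ and $C_1=0^{2t}1$.

**Lemma 6.2.** *There are $d_1,d_2,\ldots\in\{0,1\}$ with the following property. Let $J\ge1$, let $t$ be large in terms of $\beta,\eta,J$, and let $z_1\cdots z_t$ be $\eta$-generic. Put*
$$W=z_1\cdots z_t\,0^{t-1}1\,C_{d_1}\cdots C_{d_{J-1}} .$$
*Then every $\zeta$ with base-$\beta$ expansion in $W\{C_0,C_1\}^\omega$ satisfies $q\|q\zeta\|\ge R^{-4\eta}$ for $1\le q<R^{J+1-2\eta}$.*

*Proof.* Put $\gamma_1=1$, $\gamma_{m+1}=\beta^{-d_m}\gamma_m$, and $G(V)=\sum_{m\ge1}\gamma_mV^{-m}$. With implied constants independent of $t$,
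$$\zeta=u/R+G(R^2)+O(R^{-2J-2}).$$
Consider the determinants $\det(\gamma_{i+k+1})_{0\le i,k<j}$ and $\det(\gamma_{i+k+2})_{0\le i,k<j}$. Each $\gamma_m$ is the last diagonal entry of exactly one of them, and its cofactor there is an earlier determinant or $1$. Two values are available for each new $\gamma_m$, so we can choose the $d_m$ to make all these determinants nonzero.

Solving the corresponding linear systems, we find for each $j\ge0$ integer polynomials $P_j,Q_j,\tilde P_j,\tilde Q_j$ with $\deg Q_j=\deg\tilde Q_j=j$ such that $Q_jG-P_j$ and $V\tilde Q_jG-\tilde P_j$ both have degree exactly $-j-1$. For $i\in\{j,j+1\}$, the polynomial
$$Q_i\tilde P_j-V\tilde Q_jP_i=V\tilde Q_j(Q_iG-P_i)-Q_i(V\tilde Q_jG-\tilde P_j) \tag{6.1}$$
is a nonzero constant, since one term on the right has degree $0$ and the other has degree $-1$. In particular $Q_j(0)\ne0$ and $\tilde P_j(0)\ne0$.

Evaluate the polynomials at $V=R^2$ and set
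$$(p_{2j+1},q_{2j+1})=(uQ_j+RP_j,\ RQ_j),\qquad(p_{2j+2},q_{2j+2})=(uR\tilde Q_j+\tilde P_j,\ R^2\tilde Q_j).$$
For $1\le m\le J+1$, we have $|q_m|\ll R^m$ and $|q_m\zeta-p_m|\ll R^{-m}$. By (6.1), consecutive vectors are linearly independent.

Suppose that $q|q\zeta-p|<R^{-4\eta}$. If $q<R^{1-2\eta}$, then $c=qu-pR$ satisfies $q\max(1,|c|)\ll R^{1-2\eta}$, contrary to genericity.

Otherwise $R^{m-2\eta}\le q<R^{m+1-2\eta}$ for some $1\le m\le J$. The integers $D_i=pq_i-qp_i$ satisfy
$$|D_m|\ll\max(1,qR^{-m}),\qquad|D_{m+1}|\ll\max(1,R^{m+1-4\eta}/q).$$
They are not both zero, and the product of these two bounds is at most $R^{1-2\eta}$. Write $\{m,m+1\}=\{2i+1,2j+2\}$. Modulo $R$, we have $D_{2i+1}\equiv-quQ_i(0)$ and $D_{2j+2}\equiv-q\tilde P_j(0)$. So the pair $(a,c)=(Q_i(0)D_{2j+2},\ \tilde P_j(0)D_{2i+1})$ contradicts genericity. ∎

Fix $b\ge2$. A *stage* $(U,A,B,N)$ consists of binary words $U$ and $A\ne B$ and a positive integer $N$ such that $|A|=|B|=\ell$ and $|U|\le(2N+4)\ell$. For $0<\varepsilon<1$, choose an integer $N(\varepsilon)\ge4/\varepsilon$ with $\sum_{k\ge N(\varepsilon)}2^{8-\varepsilon k}<1/2$.

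**Proposition 6.3.** *Let $(U,A,B,N)$ be a stage with $N\ge N(\varepsilon)$, and let $N'\ge1$. There is a stage $(U',A',B',N')$ with $U'\in U\{A,B\}^+$, $A',B'\in\{A,B\}^+$, and $\ell'>\ell$ such that every $\mathbf u\in U'\{A',B'\}^\omega$ satisfies:*

1. *$\|q\xi_{\mathbf u,b}\|\ge\frac12q^{-1-\varepsilon}$ for $b^{N\ell}\le q\le b^{N'\ell'}$;*
2. *$p(\mathbf u,m)\le(5/4+\varepsilon)m$ for some $m\ge\ell'/2$.*

*Proof.* Put $\beta=b^\ell$, $\eta=\varepsilon/20$, and $J=4N'$. Let $\psi$ be the morphism $0\mapsto A$, $1\mapsto B$. For a binary word $\mathbf z$, write $\xi(\mathbf z)=\xi_{U\psi(\mathbf z),b}$. Then $\xi(\mathbf z)=\alpha_0+\alpha_1\xi_{\mathbf z,\beta}$ for fixed rational numbers $\alpha_0$ and $\alpha_1\ne0$.

We claim that a uniformly random $\mathbf z$ satisfies, with probability greater than $1/2$,
$$\|q\xi(\mathbf z)\|\ge q^{-1-\varepsilon}\quad\text{for all }q\ge\beta^N. \tag{6.2}$$
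Consider denominators $\beta^k\le q<\beta^{k+1}$ with $k\ge N$. Let $m_1\ge0$ be least with $|U|+m_1\ell\ge(2k+4)\ell$, and let $m_2$ be greatest with $|U|+m_2\ell\le(2+\varepsilon)k\ell$. Then $m_2-m_1>\varepsilon k-6$.

Distinct fractions with these denominators are more than $\beta^{-2k-2}$ apart. Once the first $m_1$ letters of $\mathbf z$ are fixed, at most one of them can therefore be within $\beta^{-(2+\varepsilon)k}$ of $\xi(\mathbf z)$. At most four prefixes of length $m_2$ are compatible with being that close to it. So the probability of failure in this range is at most $2^{8-\varepsilon k}$, and the claim follows.

By Lemma 6.1, for every large $t$ some $\mathbf z$ satisfies (6.2) and has an $\eta$-generic prefix of length $t$. Form the word $W$ of Lemma 6.2 from this prefix, and put
$$U'=U\psi(W),\qquad A'=\psi(C_0C_1),\qquad B'=\psi(C_1C_0).$$
Then $\ell'=(4t+1)\ell$, and $|U'|\le|U|+J(2t+1)\ell\le(2N'+4)\ell'$ for large $t$. So this is a stage. Let $\mathbf u\in U'\{A',B'\}^\omega$ and $\xi=\xi_{\mathbf u,b}$.

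Since $|\xi-\xi(\mathbf z)|\le1/R$, property (6.2) gives (1) for $q\le R^{1/4}$. Let $R^{1/4}\le q\le b^{N'\ell'}=\beta^{N'}R^J$. After clearing the denominators of $\alpha_0$ and $\alpha_1$, Lemma 6.2 gives $q\|q\xi\|\gg R^{-\varepsilon/5}$. As $q^{-\varepsilon}\le R^{-\varepsilon/4}$, claim (1) holds for large $t$.

A factor of length $4t$ of a word in $0^{t-1}1\{C_0,C_1\}^\omega$ is determined by the position of its first letter $1$ and the distance to the next one. So a word in $W\{C_0,C_1\}^\omega$ has at most $t+2(2t+1)$ factors of length $4t$. Hence $p(\mathbf u,(4t-1)\ell)\le|U|+(5t+2)\ell$, which gives (2) for large $t$. ∎

*Proof of Theorem 1.2.* Put $\varepsilon_k=1/(k+1)$ and $N_k=N(\varepsilon_k)$ for $k\ge1$. Start with $U_1$ empty, $A_1=0$, and $B_1=1$. Apply Proposition 6.3 successively with $\varepsilon=\varepsilon_k$ and $N'=N_{k+1}$. The compact sets $U_k\{A_k,B_k\}^\omega$ are nested, so they contain a common word $\mathbf u$. The ranges in (1) cover all large $q$, so $\xi_{\mathbf u,b}$ is irrational with irrationality exponent $2$. By (2), $\underline p(\mathbf u)\le5/4$, and Theorem 1.1 gives equality. ∎

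## 7. Open Problems

Proposition 5.9 controls only the approximations that come from repetitions. The irrationality exponent can exceed the Diophantine exponent even for episturmian words [15], so it does not answer the following question.

**Question 7.1.** Is $\mu(\xi_{\mathbf v,b})=2$ for the word $\mathbf v$ of Proposition 5.9?

A positive answer would show that $\vartheta$ is the least upper slope for irrationality exponent $2$.

Theorems 1.1, 1.2, and 1.4 determine the infimum of the lower slope at both ends of the range $2\le\mu\le\frac53+\frac{4\sqrt{10}}{15}$.

**Problem 7.2.** Determine $\inf\{\underline p(\mathbf u):\mathbf u\text{ aperiodic},\ \mu(\xi_{\mathbf u,b})\le\mu\}$ for the intermediate values of $\mu$.
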